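\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\O{\mathcal{O}}
\def\Lb{\underline{L}}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}

\begin{document}
\title[Singularities for data of arbitrary size]{On the formation of singularities for the compressible Euler equations with data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3-dimensional isentropic Euler equations for smooth data which agree with a gas at rest outside a ball. Nothing is assumed about the size, the sign or the symmetry of the disturbance. We prove that every nonconstant irrotational flow of this kind loses regularity: either it breaks down in finite time, or its derivatives of order $j\geq3$ are not $O(t^\theta)$ for any $\theta<j-2$. The breakdown happens in finite time for every nonconstant spherically symmetric flow, and for every flow, with or without vorticity, whose front keeps the speed of sound. A global flow with vorticity and bounded third derivatives never leaves the convex hull of its initial support. Flows of this last kind exist.

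The proof plays two descriptions of the outgoing wave against each other:

(1) a classical solution of Burgers' equation, valid ahead of the first shock;

(2) a Hopf--Lax inequality, valid for every flow of finite energy.

They are compatible only if the front does not radiate. Unique continuation from null infinity then removes the front.
\end{abstract}
\maketitle

\section{Introduction}

We consider the isentropic Euler equations on $\R_t\times\R^3_x$,
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho v)=0,\qquad \partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla\frac{\rho^\gamma}{\gamma}=0,\tag{$\star$}
\end{equation}
where $\gamma>1$. The gas is at rest with density $1$ outside a compact set, and the sound speed there is $1$. We ask whether a disturbance of this state can stay smooth forever.

\medskip

The first answers came from integral inequalities. Following John's work on scalar wave equations \cite{John}, Sideris \cite{Sid} proved that the lifespan is finite if the gas is compressed and outgoing, on average, near the edge of the disturbance, or if its radial momentum is large. These are conditions of sign. Alinhac \cite{Al} and Christodoulou \cite{Ch} later described the shock itself, for small data without symmetry; see also \cite{ChM}. Miao and Yu \cite{MY} carried the geometric method over to large data for a quasilinear wave equation. Their short pulses are large in energy, but they still depend on a small parameter and satisfy a sign condition. The works \cite{LS,BSV} allow vorticity, for data close to a prepared profile.

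\medskip

Recently Klainerman, Wang, Yang and Yu \cite{KWYY} removed the sign conditions. They showed that $\eps$ times any nonzero, compactly supported, irrotational profile forms a shock when $\eps$ is small, and they found the asymptotics of the lifespan. See also \cite{Full} for the non-isentropic system.

The remaining hypothesis is smallness, and the purpose of this paper is to dispense with it. Three things change. (1) There is no approximate solution. The interior of the flow is unknown, and it may develop singularities other than shocks \cite{MRRS}. (2) The front may be a rarefaction, or may oscillate infinitely often. (3) The front need not radiate, as happens for an incoming wave. We know of no earlier result for \eqref{euler} which is free of conditions of both size and sign.

\subsection{The heuristics}
Far from the origin, a weak outgoing wave has the form $\rho-1\approx -f/(\nu r)$, where $\nu=\frac{\gamma+1}2$. As a function of $s=\log t$ and $q=t-r$, the profile $f$ solves Burgers' equation, and its primitive $\psi$ solves a Hamilton--Jacobi equation:
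\[
\partial_sf+f\partial_qf=0,\qquad \partial_s\psi+\tfrac12(\partial_q\psi)^2=0,\qquad f=\partial_q\psi .
\]
Both vanish ahead of the front, where $q\le0$. If $\partial_qf\geq0$ near the front and $f\neq0$ there, the wave spreads and $\int f^2dq$ grows linearly in $s$. Finite energy forbids this. So somewhere the wave is compressive.

Now take a characteristic just ahead of a stronger compression. In the entropy solution this characteristic is absorbed by a shock before its neighbors focus on it. In a smooth flow it cannot be absorbed, because no signal from behind can reach it. Thus the classical formula for $\psi$ stays valid after it has become larger than the Hopf--Lax formula \cite{Lax}. But every weak limit of solutions lies below the Hopf--Lax formula, by convexity. This contradiction requires no control of the flow at or behind the shock.

\subsection{The main result}
We call $(\rho_0,v_0)$ \emph{admissible} if it is smooth, $\rho_0>0$, and $(\rho_0,v_0)=(1,0)$ for $|x|\geq R$. Let $T^*$ be the lifespan of the smooth solution with these data at $t=0$. If $T^*<\infty$, the first derivatives of $(\rho,v)$ are unbounded on $[0,T^*)\times\R^3$ \cite[Chapter 2]{Majda}. The disturbance always lies in the sound cone $|x|\le R+t$ \cite{Sid84}. We call a global solution \emph{silent} if $(\rho,v)=(1,0)$ for all $|x|\geq R$ and all $t\geq0$.

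\begin{MainTheorem}
Let $(\rho_0,v_0)$ be admissible and suppose that $T^*=\infty$.
\begin{itemize}
\item[(1)] The disturbance falls behind the sound cone. There is $\delta>0$ such that
\[
(\rho,v)=(1,0)\quad\text{wherever}\quad |x|\geq R,\quad t+R-|x|\le\delta\Big(1-\frac R{|x|}\Big).
\]
\item[(2)] If $\|\nabla^j(\rho,v)(t)\|_{L^\infty}=O(t^\theta)$ as $t\to\infty$, for some integer $j\geq3$ and some $\theta<j-2$, then the solution is silent.
\item[(3)] If the data are spherically symmetric, then the solution is silent.
\item[(4)] If the solution is silent and $\curl v_0=0$, then $(\rho,v)\equiv(1,0)$.
\end{itemize}
\end{MainTheorem}

Parts (2)--(4) give at once the following statement.

\begin{corollary}\label{cor1}
Let $(\rho_0,v_0)\not\equiv(1,0)$ be admissible and irrotational. Then either $T^*<\infty$, or
\[
\limsup_{t\to\infty}\,t^{-\theta}\|\nabla^j(\rho,v)(t)\|_{L^\infty}=\infty\quad\text{for all }j\geq3,\ \theta<j-2 .
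\]
In both cases $\sup_{t<T^*}\|\nabla^3(\rho,v)(t)\|_{L^\infty}=\infty$. If the data are spherically symmetric, then $T^*<\infty$.
\end{corollary}

Part (1) says that $T^*<\infty$ whenever the front keeps the speed of sound. This can often be read off from the data.

\begin{corollary}\label{cor2}
If the data are admissible and $T^*=\infty$, there is a constant $C$ such that for all $n\in\Sp$ and all small $d>0$,
\begin{equation}\label{edge}
0\le-\int(\rho_0-1+\rho_0v_0\cdot n)\,(x\cdot n-R+d)_+\,dx\le Cd\int_{|x|>R-d-d^2}|\rho_0-1|^2+|v_0|^2\,dx .
\end{equation}
In particular, let $\chi=\exp(-1/(R^2-|x|^2))$ for $|x|<R$ and $\chi=0$ otherwise. Let $\rho_0=1+\chi g_0>0$ and $v_0=\chi w_0$, with arbitrary smooth $g_0,w_0$. If $g_0(Rn)+n\cdot w_0(Rn)\neq0$ for one $n\in\Sp$, then $T^*<\infty$.
\end{corollary}

\begin{remark}
Any ball containing the initial disturbance may be used in the theorem. So under the hypothesis of (2) the disturbance stays in the convex hull of its initial support. Vorticity cannot be allowed in (4). Gavrilov \cite{Gav} constructed nonzero $u,P\in C_c^\infty(\R^3)$ with $\dv u=0$, $u\cdot\nabla u+\nabla P=0$ and $u\cdot\nabla P=0$. For small $\eps$, the formulas $v=\eps u$ and $\rho^{\gamma-1}=1+(\gamma-1)\eps^2P$ define a silent steady solution of \eqref{euler}.
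\end{remark}

\begin{remark}
Two things are not proved here. First, we do not exclude the second alternative of Corollary \ref{cor1} for general non-symmetric data. It can occur only if the front is eventually strictly subsonic in the sense of (1). The obstacle is that unique continuation across a timelike surface needs pseudoconvexity; compare \cite{AB}. Second, the argument is by contradiction, so it does not tell whether the first singularity is a shock.
\end{remark}

\subsection{The symmetric and the potential formulation}
Put $\kappa=\frac{\gamma-1}2$ and $\nu=1+\kappa$. Write the sound speed as $c=\rho^\kappa=1+\kappa\varsigma$, and let $U=(\varsigma,v)$. Then \eqref{euler} reads
\[
\partial_t\varsigma+v\cdot\nabla\varsigma+c\dv v=0,\qquad \partial_tv+v\cdot\nabla v+c\nabla\varsigma=0 .
\]
We abbreviate this as
\begin{equation}\label{sym}
\partial_tU+\sum_jA_j\partial_jU+B(U,U)=0,\qquad B(U,W)=\sum_jB_j(U)\partial_jW .
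\end{equation}
The matrices $A_j$ and $B_j(U)$ are symmetric, and $B_j$ is linear in $U$. The largest eigenvalue of $\sum\xi_j(A_j+B_j(U))$ is $v\cdot\xi+c|\xi|$.

Where the flow is irrotational there is locally a potential $\phi$, unique up to a constant, with
\begin{equation}\label{bern}
\nabla\phi=v,\qquad \partial_t\phi=-\varsigma-\tfrac\kappa2\varsigma^2-\tfrac12|v|^2 .
\end{equation}
Given \eqref{bern}, the equation for $v$ holds automatically, and the equation for $\varsigma$ multiplied by $-c$ becomes
\begin{equation}\label{pot}
\partial_t^2\phi-\Delta\phi+2v\cdot\nabla\partial_t\phi+\sum_{i,j}v_iv_j\partial_i\partial_j\phi-(c^2-1)\Delta\phi=0 .
\end{equation}

Finally, with $\sigma=\rho-1$ and $M=\rho v$, the conservation laws are
\begin{equation}\label{cons}
\partial_t\sigma+\dv M=0,\qquad\partial_tM+\nabla\sigma+\dv G=0,\qquad G=\frac{M\otimes M}{\rho}+\Pi\,I,\quad \Pi=\frac{\rho^\gamma-1}{\gamma}-\sigma .
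\end{equation}
The function $\Pi$ is convex in $\rho$, and $\Pi\gtrsim\min(\sigma^2,|\sigma|)$. The energy $E=\int\frac12\rho|v|^2+\frac{\Pi}{\gamma-1}\,dx$ is conserved.

\subsection{Main features of the proof}

(1) Smallness from flatness. A smooth solution vanishes to infinite order at its front, so it is small in a thin shell there. The size of the rest of the flow enters only through $E$.

(2) A Hopf--Lax inequality. Sideris \cite{Sid} tested \eqref{cons} against solutions of the linear wave equation and used $G\geq0$. We test against approximate solutions which drift at a logarithmic rate, and we use the tangent planes of $G$. This gives the sharp one-sided form of Burgers' equation for arbitrary flows.

(3) A bootstrap closed by the existence of the future. Suppose that the shell carries a non-negligible wave at some time. We follow its leading part by the method of John and H\"ormander \cite[Chapter 6]{HoL} and contradict either (2) or the finiteness of $E$. So in a global flow the wave in the shell must decay faster than $1/t$. We stop before any characteristics focus, and no degenerate energy estimates are needed.

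(4) Unique continuation from null infinity. A wave which decays rapidly near its front vanishes there. This principle goes back to Friedlander \cite{Fr}; see \cite{IK,ASS} for variable coefficients. We derive the form we need from H\"ormander's uniqueness theorem.

\section{The geometry of the front}

From now on the solution is global. We translate time so that the data are posed at $t=R$, and we set
\[
r=|x|,\qquad\omega=x/r,\qquad q=t-r,\qquad L=\partial_t+\partial_r,\qquad\Lb=\partial_t-\partial_r .
\]
Then $U=0$ for $q\le0$.

\subsection{Norms and commuting vectorfields}
For $d\le1$ and $t\geq2$, let $\|F(t)\|_{H^j(d)}$ and $\|F(t)\|_{C^j(d)}$ be the usual norms of $(q,\omega)\mapsto F(t,(t-q)\omega)$ on the half cylinder $(-\infty,d]\times\Sp$. Vectors are measured through their Cartesian components. The Sobolev, interpolation and Moser inequalities hold on these half cylinders with constants independent of $d$.

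Let $\Omega$ denote the three infinitesimal rotations, which act on $v$ as Lie derivatives. We write $\Gamma^\alpha=\nabla^a\Omega^b$ for $\alpha=(a,b)$. Each $\Gamma\in\{\partial_j,\Omega\}$ commutes with $\partial_t+\sum A_j\partial_j$ and satisfies
\[
\Gamma B(U,W)=B(\Gamma U,W)+B(U,\Gamma W).
\]
For $r\geq1$ these fields have bounded smooth coefficients on the cylinder and span its tangent spaces uniformly. Hence, if $F=0$ for $q\le0$,
\begin{equation}\label{equiv}
\sum_{|\alpha|\le j}\|\Gamma^\alpha F\|_{L^2(\{q\le d\},dx)}\simeq\|tF\|_{H^j(d)} .
\end{equation}

\subsection{The energy inequality and the vorticity}
Let $D_t=\{x:\Phi(t,x)\geq0\}$, where $\nabla\Phi\neq0$ and
\begin{equation}\label{spacelike}
\partial_t\Phi+v\cdot\nabla\Phi+c|\nabla\Phi|\le0\quad\text{on }\{\Phi=0\}.
\end{equation}
Let $W$ have bounded support in $x$ and solve $\partial_tW+\sum A_j\partial_jW+B(U,W)=F$ in $D_t$. The boundary term in the energy identity has a favorable sign by \eqref{spacelike}, so
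\begin{equation}\label{energy}
\frac d{dt}\|W\|_{L^2(D_t)}\le C\|\nabla U\|_{L^\infty(D_t)}\|W\|_{L^2(D_t)}+\|F\|_{L^2(D_t)} .
\end{equation}
If $D_t=\{r\geq r(t)\}$, then \eqref{spacelike} holds as soon as $r'(t)\geq c+|v|$ on the boundary.

The vector $\rho^{-1}\curl v$ is carried by the flow. So if $\curl v$ vanishes at one point of a particle path, it vanishes along the whole path. Along a particle path $\dot q=1-v\cdot\omega$.

\section{Shell data, the bootstrap assumption and the main estimate}

The following theorem is the core of the paper. Its hypotheses concern only a shell behind the front.

\begin{theorem}\label{shell}
There is $\eps_0=\eps_0(\gamma,E)>0$ with the following property. Let $U$ be a smooth solution on $[t_0,\infty)\times\R^3$, of energy $E$, with $U(t_0)=0$ for $q\le0$. Suppose that
\[
\eps\le\eps_0,\qquad 2\le t_0\le\eps^{-1/4},\qquad\eps^{1/4}\le\delta\le1,\qquad\|t_0U(t_0)\|_{H^{12}(\delta)}\le\eps,
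\]
and that $\curl v(t_0)=0$ for $q\le\delta$. Then in $\{q\le\delta/2\}$ the flow is irrotational, and $U$ and all its derivatives are $O(t^{-N})$ for every $N$.
\end{theorem}

The proof occupies Sections 3--6. It uses a small constant $\vartheta=\vartheta(\gamma)>0$, fixed in \S\ref{conv}, and $\eta=\vartheta/20$. We put
\[
\delta(t)=\delta-2\nu\,\eps^{1/2}\int_{t_0}^t\tau^{-1-\eta}\,d\tau .
\]
For small $\eps_0$ we have $\delta(t)\geq\delta/2$. The bootstrap assumption on an interval $[t_0,t_1]$ is
\begin{equation}\label{B}
\|tU(t)\|_{C^1(\delta(t))}\le\eps^{1/2}t^{-\eta}.\tag{B}
\end{equation}
By the Sobolev inequality it holds strictly at $t=t_0$.

\subsection{Preliminary results based on \eqref{B}}

\begin{lemma}\label{high}
Under \eqref{B}, the flow is irrotational in $\{q\le\delta(t)\}$, and
\[
\|tU(t)\|_{H^{12}(\delta(t))}\lesssim\eps,\qquad\|tU(t)\|_{H^j(\delta(t))}\le C_j\quad\text{for all }j .
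\]
The constants $C_j$ depend on the solution but not on $t_1$.
\end{lemma}

\begin{proof}
In the shell $\dot q>0$ along particle paths, and $\delta(t)$ decreases. So a particle path traced backward from $\{q\le\delta(t)\}$ stays there until time $t_0$. This gives $\curl v=0$.

The region satisfies \eqref{spacelike} by \eqref{B}. Commuting $\Gamma^\alpha$, $|\alpha|\le j$, with \eqref{sym} produces the terms $B(\Gamma^{\alpha_1}U,\Gamma^{\alpha_2}U)$ with $\alpha_1\neq0$ and $\alpha_1+\alpha_2=\alpha$. By \eqref{equiv} and Moser's inequality their norms in $L^2(dx)$ are at most $C_j\|U\|_{C^1}\|tU\|_{H^j}$. Since $\int\|U\|_{C^1}dt\le\eps^{1/2}/\eta$, the claim follows from \eqref{energy} and Gronwall's inequality.
\end{proof}

In the shell let $\phi$ be the potential which vanishes for $q\le0$, and let $\Psi=r\phi$.

\begin{lemma}\label{out}
Let $t\geq t_0+1$ and $d\le\delta(t)$. Suppose that $\|\tau U(\tau)\|_{C^{j+2}(d)}\le\alpha\le1$ for $t-1\le\tau\le t$. Then at time $t$,
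\[
\|\Psi\|_{C^{j+2}(d)}\lesssim_j\alpha,\qquad\|L\Lb\Psi\|_{C^j(d)}+\|L\Psi\|_{C^j(d)}\lesssim_j\alpha t^{-2}+\alpha^2t^{-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows by integrating $\partial_r\phi=v\cdot\omega$ from the front. By \eqref{pot},
\[
L\Lb\Psi=r^{-2}\Delta_\omega\Psi+r\mathcal N,
\]
where $\mathcal N$ is linear in $\nabla U$, with coefficients which are polynomials in $U$ without constant term. This bounds $L\Lb\Psi$. An integral curve of $\Lb$, traced backward, reaches $q=0$ within time $\frac12$. Integrating along it bounds $L\Psi$. Derivatives in $q$ and $\omega$ commute with $L$ and $\Lb$.
\end{proof}

\subsection{The profile at time $t_1$}\label{conv}
We have to improve \eqref{B} at $t=t_1$. If $t_1^\eta\le\eps^{-1/4}$, Lemma \ref{high} already does so. We therefore assume
\begin{equation}\label{late}
t_1^\eta\geq\eps^{-1/4}.
\end{equation}
In particular $t_1$ is as large as we wish if $\eps_0$ is small. We set
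\[
\delta_1=\delta(t_1),\qquad m=t_1^{-\vartheta},\qquad s=\log(t/t_1).
\]
The symbol $\O(Y)$ denotes a quantity bounded by $Cm^{-C'}Y$. Here $C$ depends on $\gamma$ and $E$, and $C'$ depends only on $\gamma$. Neither depends on $\vartheta$. Finitely many exponents $C'$ occur below, and we fix $\vartheta$ so that $(C'+10)\vartheta\le\frac1{10}$ for all of them.

For $q\le\delta_1$ define
\[
\psi_1(q,\omega)=\nu\Psi(t_1,(t_1-q)\omega),\qquad f_1=\partial_q\psi_1 .
\]
By Lemmas \ref{high} and \ref{out}, for small $\eps_0$,
\begin{equation}\label{psi1}
\text{$\psi_1$ and its derivatives up to order $10$ are bounded by $1$.}
\end{equation}
Moreover $\partial_t\Psi=-\partial_r\Psi+O(t_1^{-1})$ in $C^5(\delta_1)$. Hence \eqref{bern} gives
\begin{equation}\label{init}
\nu t_1U(t_1)=-f_1\cdot(1,\omega)+O(t_1^{-1})\quad\text{in }C^5(\delta_1).
\end{equation}

We now look at times $t\geq t_1$, where \eqref{B} is not available.

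\section{A Hopf--Lax inequality for large solutions}

This section uses only \eqref{cons}, the bound on the energy, and the fact that $U=0$ for $q\le0$.

Let $b(y,\omega)\geq0$ be smooth on $\R\times\Sp$, supported in $|y|\le2$, with $\iint b\,dy\,d\omega=1$ and $\|b\|_{C^2}\le m^{-60}$. Put $b_1=\int_y^\infty b\,dy'$ and $b_2=\int_y^\infty b_1\,dy'$. Given $a\in[-2,2]$, we evaluate these functions at $y=q-as$ and define
\[
\mathcal J(t)=-\frac\nu2\int(\sigma+M\cdot\omega)\,b_1\,\frac{dx}r .
\]
To see the meaning of $\mathcal J$, suppose that $\nu tU=-\partial_q\psi\cdot(1,\omega)+\O(t_1^{-1})$ on the support of $b_1$, where $\psi$ has bounded derivative and vanishes for $q\le0$. For $0\le s\le1/m$, an integration by parts then gives
\begin{equation}\label{meaning}
\mathcal J(t)=\iint\psi(q,\omega)\,b(q-as,\omega)\,dq\,d\omega+\O(t_1^{-1}).
\end{equation}

\begin{proposition}\label{HL}
If $0\le s_2\le1/m$ and $t_2=t_1e^{s_2}$, then
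\[
\mathcal J(t_2)\le\mathcal J(t_1)+\tfrac12a^2s_2+\O(t_1^{-1}).
\]
\end{proposition}

\begin{proof}
All the integrals below containing $\sigma$, $M$ or $G$ extend over a set where $0\le q\le4/m$. This set has volume $\O(t^2)$, and $r^{-1}=t^{-1}+\O(t^{-2})$ on it. The lower bound on $\Pi$ and the Cauchy--Schwarz inequality give, on this set,
\begin{equation}\label{L1}
\int|\sigma|+|M|\,dx=\O(t),\qquad\int|G|\,dx\lesssim E .
\end{equation}
For any test function $Z$, \eqref{cons} implies
\begin{equation}\label{test}
J=\int-\sigma\,\partial_tZ+M\cdot\nabla Z\,dx\quad\Longrightarrow\quad J'=\int\sigma(\Delta-\partial_t^2)Z+G:\nabla^2Z\,dx .
\end{equation}
We take $Z=b_2/r$. A direct computation gives
\begin{gather*}
(-\partial_tZ,\nabla Z)=\frac{b_1}r(1,\omega)+\O(t^{-2}),\qquad\nabla^2Z=\frac bt\,\omega\otimes\omega+\O(t^{-2}),\\
(\Delta-\partial_t^2)Z=\frac{2ab}{t^2}+\O(t^{-3}).
\end{gather*}
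By \eqref{L1} we obtain $J=-\frac2\nu\mathcal J+\O(t^{-1})$ and
\[
J'=\int\frac bt\Big(\frac{(M\cdot\omega)^2}\rho+\Pi-2\nu\bar\sigma\sigma\Big)dx+\O(t^{-2}),\qquad\bar\sigma=-\frac a{\nu t}.
\]
Now we use convexity, which holds for all values of $\rho$ and $M$. Since $\Pi''(1)=2\kappa$, the tangent line of $\Pi$ at $\rho=1+\bar\sigma$ gives the second of the inequalities
\[
\frac{(M\cdot\omega)^2}\rho\geq2\bar\sigma\,M\cdot\omega-\bar\sigma^2\rho,\qquad\Pi\geq2\kappa\bar\sigma\sigma-\kappa\bar\sigma^2-C\bar\sigma^2(|\sigma|+|\bar\sigma|).
\]
As $\nu=1+\kappa$ and $\int b\,dx=t^2+\O(t)$, it follows that
\[
J'\geq-\frac{2a}{\nu t^2}\int b\,(M\cdot\omega-\sigma)\,dx-\frac{a^2}{\nu t}+\O(t^{-2}).
\]
The first term is a time derivative up to a negligible error. Indeed, $K=t^{-2}\int\sigma b_1\,dx$ is $\O(t^{-1})$, and the conservation of mass gives
\[
K'=t^{-2}\int b\,(M\cdot\omega-\sigma)\,dx+\O(t^{-2}).
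\]
Integrating from $t_1$ to $t_2$, we find $J(t_2)-J(t_1)\geq-a^2s_2/\nu+\O(t_1^{-1})$, which is the claim.
\end{proof}

\section{Energy estimates ahead of the first shock}

The characteristics of Burgers' equation with data $f_1$, and their inverse density, are
\[
X(s,u,\omega)=u+sf_1(u,\omega),\qquad\mu=\partial_uX=1+s\,\partial_qf_1(u,\omega).
\]
Suppose that numbers $u_1\le\delta_1$, $m_1>0$ and $s_2$ satisfy
\begin{equation}\label{hyp}
\partial_qf_1\geq-m_1\ \text{ for }q\le u_1,\ \omega\in\Sp,\qquad0\le s_2\le\frac1m,\qquad s_2m_1\le1-\frac m{20}.
\end{equation}
Then $\mu\geq m/20$ for $u\le u_1$ and $0\le s\le s_2$. We may therefore define
\begin{equation}\label{classical}
\psi(s,X(s,u,\omega),\omega)=\psi_1(u,\omega)+\tfrac s2f_1(u,\omega)^2,\qquad f=\partial_q\psi .
\end{equation}
Differentiating \eqref{classical} gives, at corresponding points,
\begin{equation}\label{derivs}
f=f_1(u,\omega),\qquad\nabla_\omega\psi=\nabla_\omega\psi_1(u,\omega),\qquad\partial_s\psi=-\tfrac12f^2,\qquad\partial_qf=\mu^{-1}\partial_qf_1(u,\omega).
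\end{equation}
The derivatives of $\psi$ up to order $9$ are $\O(1)$, and $\psi=0$ for $q\le0$. By \eqref{psi1} and \eqref{hyp},
\begin{equation}\label{log}
\int_0^{s_2}\sup|\partial_qf|\,ds\le\int_0^{s_2}\Big(\frac1{1+s}+\frac{m_1}{1-m_1s}\Big)ds\lesssim\log\frac1m .
\end{equation}
We work slightly ahead of the characteristic $u=u_1$, in the region
\[
D_t=\{q\le Q(s,\omega)\},\qquad Q(s,\omega)=X\big(s,\,u_1-t_1^{-1/4}s,\,\omega\big).
\]

\begin{proposition}\label{ahead}
Under \eqref{hyp}, we have $\nu tU=-f\cdot(1,\omega)+\O(t_1^{-1})$ in $D_t$ for $0\le s\le s_2$.
\end{proposition}

\begin{proof}
\underline{Step 1: The approximate solution.} Let $\phi_*=\psi/(\nu r)$, and define $U_*=(\varsigma_*,v_*)$ from $\phi_*$ by \eqref{bern}, with $\varsigma_*$ small. On the support of $\psi$ we have $0\le q\le2/m$, and
\begin{equation}\label{Ustar}
\nu tU_*=-f\cdot(1,\omega)+\O(t^{-1}).
\end{equation}
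For $\phi=\phi_*$ the left side of \eqref{pot} equals
\[
\frac{2}{\nu rt}\,\partial_s\partial_q\psi+\frac{2+2\kappa}{\nu^2r^2}\,\partial_q\psi\,\partial_q^2\psi+\O(t^{-3})=\frac2{\nu t^2}\big(\partial_sf+f\partial_qf\big)+\O(t^{-3})=\O(t^{-3}).
\]
So $U_*$ solves \eqref{sym} with an error $F_*=\O(t^{-3})$. The same bounds hold after applying $\Gamma^\alpha$, with $|\alpha|\le6$ in \eqref{Ustar} and $|\alpha|\le5$ for $F_*$. In particular
\begin{equation}\label{gradstar}
|\nabla U_*|\lesssim t^{-1}|\partial_qf|+\O(t^{-2}),\qquad\|\Gamma^\alpha F_*\|_{L^2(D_t)}=\O(t^{-2}).
\end{equation}

Let $e=U-U_*$ and $\mathcal E=\sum_{|\alpha|\le5}\|\Gamma^\alpha e\|_{L^2(D_t)}$. By \eqref{init} and \eqref{Ustar}, $\mathcal E(t_1)=\O(t_1^{-1})$. The substitution $q\mapsto q-Q(s,\omega)$ maps $D_t$ to a half cylinder, so the Sobolev inequality gives
\begin{equation}\label{sob}
\sum_{|\alpha|\le3}\|\Gamma^\alpha e\|_{L^\infty(D_t)}=\O(t^{-1}\mathcal E).
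\end{equation}
We assume that $\mathcal E\le t_1^{-3/4}$ on some time interval starting at $t_1$, and prove that $\mathcal E=\O(t_1^{-1})$ there. By continuity this proves the proposition.

\underline{Step 2: The boundary.} Let $\Phi=Q-q$. On $\{\Phi=0\}$ we have
\[
\partial_t\Phi=-1+\frac{f-\mu\,t_1^{-1/4}}t,\qquad\nabla\Phi=\omega+\frac{\nabla_\omega Q}r,\qquad|\nabla\Phi|=1+\O(t^{-2}).
\]
By \eqref{Ustar} and \eqref{sob}, $v\cdot\nabla\Phi+c|\nabla\Phi|=1-f/t+\O(t^{-1}t_1^{-3/4})$. The left side of \eqref{spacelike} is therefore
\[
t^{-1}\big(-\mu\,t_1^{-1/4}+\O(t_1^{-3/4})\big),
\]
and this is negative because $\mu\geq m/20$. So \eqref{energy} applies in $D_t$.

\underline{Step 3: The commutators.} The function $W=\Gamma^\alpha e$ solves $\partial_tW+\sum A_j\partial_jW+B(U,W)=F$. Here $F$ is a linear combination of $\Gamma^\alpha F_*$ and of the following terms, with $\alpha_1+\alpha_2=\alpha$:
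\[
B(\Gamma^{\alpha_1}U_*,\Gamma^{\alpha_2}e)\ \ (\alpha_1\neq0),\qquad B(\Gamma^{\alpha_1}e,\Gamma^{\alpha_2}U_*),\qquad B(\Gamma^{\alpha_1}e,\Gamma^{\alpha_2}e)\ \ (\alpha_1\neq0).
\]
In a term of the third kind one factor has at most three derivatives. By \eqref{sob} its norm is $\O(t^{-1}\mathcal E^2)=\O(t^{-1}t_1^{-1})$.

For the first two kinds, give $\nabla^a\Omega^be$ the weight $|a|+2|b|$. The derivative of $e$ which occurs has order at most $5$, and its weight is at most that of $\Gamma^\alpha e$. The weights are equal in only two cases: in the first kind when $\Gamma^{\alpha_1}$ is a single $\partial_j$, and in the second kind when $\alpha_2=0$. In both cases the coefficient is $\nabla U_*$. All other coefficients are $\O(t^{-1})$.

Let $\mathcal E_w$ be the part of $\mathcal E$ of weight at most $w$, with $\mathcal E_{-1}=0$. Then \eqref{energy}, \eqref{gradstar} and \eqref{sob} give
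\[
\mathcal E_w'\le\frac{C\sup|\partial_qf|+\O(t_1^{-3/4})}t\,\mathcal E_w+\O(t^{-1})\big(\mathcal E_{w-1}+t_1^{-1}\big).
\]
Recall that $dt/t=ds$ and $s_2\le1/m$. By \eqref{log} the integrating factor is $\O(1)$. Induction on $w=0,\dots,10$ gives $\mathcal E=\O(t_1^{-1})$.
\end{proof}

\section{The mechanism of breakdown}

We now compare the last two sections. First we show that the shell contains almost no compression.

\begin{lemma}\label{nocomp}
We have $\partial_qf_1\geq-4m$ for $q\le\delta_1$.
\end{lemma}

\begin{proof}
Let $\zeta=-\partial_qf_1$. Since $|\partial_q\zeta|\le1$, it suffices to prove that $\zeta<m(1+q)$ for $0\le q\le\delta_1-2m$. Suppose not. Let $u_1$ be the smallest $q\geq0$ at which equality holds, say at $\omega=\omega_1$. With $m_1=m(1+u_1)\in[m,2m]$ we have
\[
\zeta\le m_1\ \text{ for }q\le u_1,\qquad\zeta(u_1,\omega_1)=m_1,\qquad\partial_q\zeta(u_1,\omega_1)\geq m .
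\]
Define $s_2$ by $1/s_2=m_1+m^2/8$. Then \eqref{hyp} holds.

We omit the argument $\omega_1$ and consider
\[
\mathcal D(u,u')=\psi_1(u')-\psi_1(u)-f_1(u)(u'-u)+\frac{(u'-u)^2}{2s_2},\qquad u'=u_1+m .
\]
By \eqref{psi1}, $\zeta(u_1+y)\geq m_1+my-\frac12y^2$ for $0\le y\le m$. Taylor's formula gives
\[
\mathcal D(u_1,u')\le-\int_0^m(m-y)\big(m_1+my-\tfrac12y^2\big)dy+\frac{m^2}2\Big(m_1+\frac{m^2}8\Big)=-\frac{m^4}{16}.
\]
Put $u_2=u_1-m^6$. Since $\mathcal D$ has bounded derivatives,
\begin{equation}\label{neg}
\mathcal D(u_2,u')\le-m^4/32 .
\end{equation}

Let $q_2=X(s_2,u_2,\omega_1)$. The straight line from $(0,u')$ to $(s_2,q_2)$ has slope
\[
a=f_1(u_2)-\frac{u'-u_2}{s_2}\in[-2,2].
\]
We apply Proposition \ref{HL} with this $a$ and with a bump $b$ supported within distance $m^{10}$ of $(u',\omega_1)$.

At $t=t_1$ the support of $b_1$ lies in $\{q\le\delta_1\}$. So \eqref{init} and \eqref{meaning} give $\mathcal J(t_1)=\psi_1(u')+O(m^{10})$.

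At $t=t_2$ the support of $b_1$ lies in $\{q\le q_2+m^{10},\ |\omega-\omega_1|\le m^{10}\}$. This set is contained in $D_{t_2}$. Indeed $\mu\geq m/20$ and $t_1^{-1/4}s_2\le m^6/2$, so $Q(s_2,\omega_1)-q_2\geq m^7/40$, while $|\nabla_\omega Q|\lesssim1/m$. By \eqref{derivs}, the first derivatives of $\psi$ are bounded by an absolute constant. Hence Proposition \ref{ahead}, \eqref{meaning} and \eqref{classical} give
\[
\mathcal J(t_2)=\psi_1(u_2)+\tfrac12s_2f_1(u_2)^2+O(m^{10}).
\]
Consequently
\[
\mathcal J(t_1)+\tfrac12a^2s_2-\mathcal J(t_2)=\mathcal D(u_2,u')+O(m^{10}).
\]
The left side is at least $-m^{10}$ by Proposition \ref{HL}. This contradicts \eqref{neg}.
\end{proof}

Next we exclude rarefaction.

\begin{lemma}\label{norare}
We have $\|t_1U(t_1)\|_{H^0(\delta_1)}\lesssim m^{1/3}$.
\end{lemma}

\begin{proof}
By Lemma \ref{nocomp}, \eqref{hyp} holds with $u_1=\delta_1$, $m_1=4m$ and $s_2=1/(8m)$. Let $0\le u_3\le\delta_1-m$. The set $\{q\le X(s_2,u_3,\omega)\}$ lies in $D_{t_2}$. There $U$ is small, so the energy density is comparable to $|U|^2$. Proposition \ref{ahead} gives
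\[
1+E\gtrsim\int_{\Sp}\int_0^{u_3}f_1^2\,\mu\,du\,d\omega\geq\frac{s_2}3\int_{\Sp}f_1(u_3,\omega)^3\,d\omega .
\]
Lemma \ref{nocomp} also gives $f_1\geq-4m$. Hence $\int_{\Sp}|f_1(u_3,\omega)|^3d\omega\lesssim m$. On the remaining strip, of width at most $m$, we use $|f_1|\le1$. Thus $\|f_1\|_{L^2(dq\,d\omega)}\lesssim m^{1/3}$, and \eqref{init} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shell}]
Interpolating between Lemmas \ref{high} and \ref{norare}, we get
\[
\|t_1U(t_1)\|_{C^1(\delta_1)}\lesssim\|t_1U(t_1)\|_{H^3(\delta_1)}\lesssim m^{1/4}=t_1^{-5\eta}.
\]
By \eqref{late} the left side is at most $\frac12t_1^{-3\eta}\le\frac12\eps^{1/2}t_1^{-\eta}$. This improves \eqref{B}, which therefore holds for all $t\geq t_0$.

It remains to improve the rate of decay. By \eqref{B}, Lemma \ref{high} and interpolation,
\begin{equation}\label{rate}
\|tU(t)\|_{C^j(\delta/2)}=O(t^{-\beta})\quad\text{for every }j,
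\end{equation}
with $\beta=\eta/2$. Suppose that \eqref{rate} holds for some $\beta>0$, and let $\beta'=\min(2\beta,\beta+1)$. All the following bounds are in every $C^j(\delta/2)$.

Lemma \ref{out} shows that $L\Lb\Psi$ and $L\Psi$ are $O(t^{-1-\beta'})$. Since $\Lb\Psi=O(t^{-\beta})$ tends to zero, we may integrate $L\Lb\Psi$ along $L$ from $t=\infty$. This gives $\Lb\Psi=O(t^{-\beta'})$. Integration in $q$ from the front gives $\Psi=O(t^{-\beta'})$. By \eqref{bern}, \eqref{rate} holds with $\beta'$ in place of $\beta$.

Iterating, we obtain \eqref{rate} for every $\beta$. Time derivatives are estimated through \eqref{sym}.
\end{proof}

\section{Unique continuation from null infinity}

We return to the solution of the Main Theorem, with data at $t=R$. We use the following case of H\"ormander's uniqueness theorem \cite[Theorem 28.3.4]{Ho}. For a real second order symbol and a noncharacteristic surface, strong pseudoconvexity reduces to the condition stated.

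\begin{theorem}[H\"ormander]\label{hor}
Let $P$ be a second order operator with smooth coefficients and real principal symbol $p$, and let $H_p$ be its Hamiltonian vectorfield. Let $\Phi$ be smooth, with $p(y_0,d\Phi(y_0))\neq0$. Assume that $H_p^2\Phi(y_0,\xi)>0$ for all $\xi\neq0$ such that $p(y_0,\xi)=H_p\Phi(y_0,\xi)=0$. If a smooth solution of $Pw=0$ near $y_0$ vanishes where $\Phi>\Phi(y_0)$, then it vanishes near $y_0$.
\end{theorem}

The hypotheses involve the coefficients of $P$ and their first derivatives at $y_0$ only. We regard \eqref{pot} as a linear equation for $\phi$, with coefficients depending on $U$. At a point where $U$ vanishes to infinite order, the hypotheses can thus be checked for the flat wave operator.

\begin{proposition}\label{ucp}
Let $\delta>0$. Suppose that in $\{q\le\delta,\ r\geq r_1\}$, for some $r_1$, the flow is irrotational and all derivatives of $U$ are $O(r^{-N})$ for every $N$. Then $U=0$ in $\{r\geq R,\ q\le\delta(1-R/r)\}$. If the flow is spherically symmetric, then $U=0$ in $\{r\geq R,\ q\le\delta\}$.
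\end{proposition}

\begin{proof}
We use the coordinates $(q,z,\omega)$, where $z=1/r$. For $\Psi=r\phi$ we have
\[
(\partial_t^2-\Delta)\phi=-z^3P_0\Psi,\qquad P_0=2\partial_q\partial_z+\partial_zz^2\partial_z+\Delta_\omega .
\]
So \eqref{pot} takes the form $(P_0+P_1)\Psi=0$. The coefficients of $P_1$ are real, and each is a sum of terms of the form $z^{-3}$ times a smooth function of $(q,z,\omega)$ times a polynomial in $U$ without constant term. For $q<\delta$, both $\Psi$ and these coefficients vanish to infinite order at $z=0$. We extend them by zero to $z<0$.

Let $g$ be smooth on $[0,1/R]$, with
\begin{equation}\label{g}
g(0)\le\delta,\qquad g(1/R)<0,\qquad g'<0,\qquad g''>0,
\end{equation}
and let $\Phi=g(z)-q$. We check the hypotheses of Theorem \ref{hor} for the symbol $p=2\xi_q\xi_z+z^2\xi_z^2+|\xi_\omega|^2$ of $P_0$, at points with $z\geq0$. First, $p(d\Phi)=-2g'+z^2g'^2>0$. Next, along bicharacteristics,
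\[
\dot q=2\xi_z,\qquad\dot z=2\xi_q+2z^2\xi_z,\qquad\ddot q=-z\dot q^2,\qquad\ddot z=2z\dot z\dot q-z^3\dot q^2 .
\]
If $\dot\Phi=0$, then $\dot q=g'\dot z$. In that case $\dot z\neq0$, since otherwise $p=0$ would force $\xi=0$. Hence
\[
\ddot\Phi=\dot z^2\big(g''+3zg'^2-z^3g'^3\big)>0 .
\]

Let $\mathcal S$ be the closure of $\{U\neq0,\ r\geq R\}$ in the $(q,z,\omega)$ space. It lies in $\{q\geq0,\ 0\le z\le1/R\}$. Suppose that $\Phi$ is positive somewhere on $\mathcal S$. Then it attains a positive maximum over $\mathcal S$, at a point $y_0$ with $q<\delta$ and $z<1/R$. The solution vanishes where $\Phi>\Phi(y_0)$, and so $P_1$ vanishes to infinite order at $y_0$.

The flow is irrotational near $y_0$. If $z=0$ at $y_0$, this is a hypothesis. Otherwise $y_0=(t_*,x_*)$ with $|x_*|>R$, and $U(t,x_*)=0$ for $R\le t\le t_*$. So the particle through $y_0$ has always been at $x_*$. It started outside the ball of radius $R$, and so did its neighbors.

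We choose the potential near $y_0$ to vanish where $\Phi>\Phi(y_0)$. Theorem \ref{hor} shows that $U=0$ near $y_0$, a contradiction. Hence $U=0$ where $q<g(z)$ and $r\geq R$. Taking $g=\delta(1-Rz)-\tau+\tau^2z^2$ and letting $\tau\downarrow0$ proves the first claim.

In spherical symmetry $\Psi$ solves an equation in the two variables $(q,z)$. No characteristic is then tangent to a noncharacteristic curve, so the condition $g''>0$ in \eqref{g} can be dropped. The resulting sets $\{q<g(z)\}$ cover $\{r>R,\ q<\delta\}$.
\end{proof}

\section{Completion of the proof}

Define
\[
\delta^\sharp=\sup\big\{\delta\geq0:\ U=0\text{ in }\{r\geq R,\ q\le\delta(1-R/r)\}\big\}\in[0,\infty].
\]
If $\delta^\sharp=\infty$, the solution is silent.

\begin{lemma}\label{push}
Let $q_0\geq0$. If $U=0$ in $\{q\le q_0,\ r\geq r_1\}$ for some $r_1$, then $\delta^\sharp>q_0$.
\end{lemma}

\begin{proof}
Fix a large $t_0$. For $t_0-1\le t\le t_0$, the solution vanishes to infinite order on $q=q_0$. So for small $\delta$ we have $|v|\le\frac12$ in $\{q\le q_0+\delta\}$ during this time. A particle in this set at time $t_0$ was in $\{q<q_0\}$ shortly before, and hence carries no vorticity.

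Translate time by $q_0$, so that the front becomes $q=0$. For small $\delta$, the hypotheses of Theorem \ref{shell} hold with $\eps=\delta^4$, because $U$ is flat at the front. Undoing the translation and applying Proposition \ref{ucp}, we get $\delta^\sharp\geq q_0+\delta/2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) This is Lemma \ref{push} with $q_0=0$.

\smallskip
(3) Suppose that $\delta^\sharp<\infty$. The hypothesis of Proposition \ref{ucp} holds for every $\delta<\delta^\sharp$, since $U=0$ in $\{q\le\delta\}$ for large $r$. By symmetry, then, $U=0$ in $\{r\geq R,\ q\le\delta^\sharp\}$. Lemma \ref{push} gives $\delta^\sharp>\delta^\sharp$, which is absurd.

\smallskip
(2) Suppose that $\delta^\sharp<\infty$, and put $K=2R\delta^\sharp>0$. For large $t$ we have $U=0$ where $q\le\delta^\sharp-K/t$. Consider
\[
D_t=\{q\le\delta^\sharp+2K/t\}.
\]
Every point of $D_t$ lies within distance $3K/t$ of the set where $U$ vanishes identically. By Taylor's formula and the hypothesis,
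\[
\|U\|_{L^\infty(D_t)}\lesssim t^{\theta-j}=o(t^{-2}),\qquad\|\nabla U\|_{L^\infty(D_t)}\lesssim t^{\theta-j+1}.
\]
The boundary of $D_t$ moves with speed $1+2K/t^2$. So the first bound gives \eqref{spacelike} for large $t$. The second bound is integrable in $t$.

Commute \eqref{sym} with Cartesian derivatives and use \eqref{energy}. Moser's inequality holds uniformly on the exteriors of large balls. We conclude that $\|U(t)\|_{H^k(D_t)}$ is bounded for every $k$. By the Sobolev inequality and Taylor's formula once more, all derivatives of $U$ are $O(t^{-N})$ in $D_t$ for every $N$. For large $t$ the flow is irrotational in $D_t$, since particle paths traced backward from $D_t$ stay in this region and enter the set where $U$ vanishes identically.

Now take $t_0$ large and put
\[
q_0=\delta^\sharp-K/t_0,\qquad\delta=3K/t_0,\qquad\eps=t_0^{-5}.
\]
After translating time by $q_0$, all the hypotheses of Theorem \ref{shell} hold. That theorem and Proposition \ref{ucp} give $\delta^\sharp\geq q_0+\delta/2>\delta^\sharp$, a contradiction.

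\smallskip
(4) The flow is irrotational everywhere, and its support lies in $\{t\geq R,\ r\le R\}$. Let
\[
\Phi=|x|^2-\tfrac14(t-4R)^2 .
\]
Suppose that $\Phi$ is positive somewhere on the support. Then it attains a positive maximum there, at a point with $t>R$. At this point $|\nabla\Phi|^2-(\partial_t\Phi)^2>0$, and $\ddot\Phi=\frac32\dot t^2>0$ along null lines. Theorem \ref{hor}, applied to \eqref{pot}, shows that $U=0$ nearby. This is a contradiction.

Hence $\Phi\le0$ on the support, and so $U(4R,\cdot)=0$. Uniqueness for \eqref{sym}, forward and backward in time, gives $U\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We apply \eqref{test} with $Z=\frac12(x\cdot n-t+d)_+^2$, which solves the wave equation. This gives
\[
J=\int(\sigma+M\cdot n)(x\cdot n-t+d)_+\,dx,\qquad J'=\int_{x\cdot n>t-d}G(n,n)\,dx\geq0 .
\]
On the support of $Z$ we have $q\le d$. By part (1) of the Main Theorem, $J=0$ for $t\geq R+Cd$ when $d$ is small.

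For $R\le t\le R+Cd$ and $q\le2d$ we have $|U|\lesssim d^3$, since $U$ is flat at $q=0$. So the regions $\{q\le d+d^2-d^{3/2}(t-R)\}$ satisfy \eqref{spacelike} during this time, and they contain $\{q\le d\}$. By \eqref{energy},
\[
0\le-J(R)\lesssim d\sup_{R\le t\le R+Cd}\int_{q\le d}|U|^2dx\lesssim d\int_{r>R-d-d^2}|U(R)|^2dx .
\]
This is \eqref{edge}.

For the example, the integrand in the middle of \eqref{edge} has one sign when $d$ is small. On the set $\{x\cdot n>R-0.9d,\ |x|<R-0.8d\}$ we have $\chi\geq e^{-2/(3Rd)}$. The integral is therefore $\gtrsim d^3e^{-2/(3Rd)}$ in absolute value. The right side of \eqref{edge} is $O(e^{-0.9/(Rd)})$. So \eqref{edge} fails, and $T^*<\infty$.
\end{proof}

\end{document}
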